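\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{remark}[teo]{Remark}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\Mm}{{\mathcal M}}
\newcommand{\Nn}{{\mathcal N}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Tt}{{\mathcal T}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tm}{tm}

\begin{document}
\title{Square-root convergence to frequency for self-similar tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical estimates for the number of tiles of a self-similar tiling in a domain of size $R$ have an error at least as large as the boundary, $R^{d-1}$. We go below this barrier, down to the optimal order $R^{(d-1)/2}$. For every self-similar tiling in dimension two or three and almost every $C^2$ domain, we determine the exact exponent of the error, uniformly over all similar copies of the domain. It is $1/2$ for the Penrose, table, pinwheel and Rauzy tilings. We also construct, for every $d\geq2$ and $\eps>0$, aperiodic self-similar tilings whose error is $O(R^{(d-1)/2+\eps})$ in every ball.
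\end{abstract}

\maketitle

\section{Introduction}

A quasicrystal has a definite chemical composition: in a large sample, the proportion of atoms of each species is close to a limiting frequency. Self-similar tilings, with one atom in each tile, are standard models in which to ask how close. Aliste-Prieto, Coronel and Gambaudo \cite{ACG} raised the question in two forms:
\begin{enumerate}
\item how fast is the convergence when the sample is a ball?
\item how fast is it for samples of other shapes?
\end{enumerate}

Consider a self-similar tiling $\Tt$ of $\mr^d$ with dilation factor $\lambda$ and substitution matrix $M$. Let $r(M)$ be the largest modulus of an eigenvalue of $M$ other than $\lambda^d$. Write $\Nn(V,\Tt)$ for the number of atoms in $V$, $\Nn(V,\Tt,p_i)$ for the number of those of type $i$, and $\nu_i$ for their frequency. If $r(M)<\lambda^{d-1}$ and $V$ is a regular domain dilated by a factor $R$, then
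\[(*)\quad |\Nn(V,\Tt,p_i)-\nu_i\Nn(V,\Tt)|\leq KR^{d-1}.\]
In the plane this is a case of the main theorem of \cite{ACG}, which covers all Jordan domains. For higher dimensions and for patches see \cite{ACG2,Solomon,Sadun}. Bufetov and Solomyak \cite{BS} obtained an asymptotic expansion that accounts for the eigenvalues of modulus greater than $\lambda^{d-1}$.

All these arguments put the tiles that meet $\partial V$ into the error term, and so they stop at $R^{d-1}$. Along a curved boundary one expects cancellations, though by the work of Beck \cite{Beck} and Montgomery \cite{Mont} they cannot bring the error below $R^{(d-1)/2}$. Whether this order is reached is delicate even for crystals. For the number of points of $\mz^2$ in a disk, the bound $R^{1/2+\eps}$ is Hardy's conjecture on the Gauss circle problem, which is open (see \cite{Hux,CGZZ}). The optimal order is known for lattices in mean square \cite{Kendall}. Variance estimates for self-similar tilings are given in \cite{Roca}, and pointwise estimates for Fourier quasicrystals in \cite{EL}.

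In this paper we give pointwise answers of optimal order to both questions. For the second one, we show that for \emph{every} self-similar tiling in dimension two or three and almost every $C^2$ domain, the exponent of the error is exactly
\[\max\{\sigma,(d-1)/2\}.\]
Here $\sigma$ is the exponent of the error for smoothly weighted counts, which is much easier to estimate. For instance, if the substitution uses only translations and $r(M)\leq\lambda^{(d-1)/2}$, then $(*)$ improves to
\[(**)\quad |\Nn(V,\Tt,p_i)-\nu_i\Nn(V,\Tt)|\leq K_\eps R^{(d-1)/2+\eps}\]
for every $\eps>0$. There is no averaging in $(**)$: it holds for all sizes, positions and orientations of the domain at once. No assumption is made on the diffraction spectrum.

For the first question, we prove that the infimum of the exponents for \emph{balls}, over all aperiodic self-similar tilings, is $(d-1)/2$ in every dimension. Thus self-similar tilings come arbitrarily close to the exponent that Hardy conjectured for the square lattice.

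Precise statements are in the next section. The hierarchical summation in Subsection \ref{sec:smooth} adapts that of \cite{ACG}. Random boundaries were used in lattice point problems by Sinai \cite{Sinai} and Major \cite{Major}, and our moment estimate for them is modelled on Berman's local nondeterminism \cite{Berman}. The lower bound follows the Fourier method of \cite{Beck,Mont}. The tilings that we use for balls generalize an example of Kenyon \cite{Kenyon} (see also \cite{LS}). Their analysis combines the superorthogonality argument of Gressman, Pierce, Roos and Yung \cite{GPRY} with an iteration over scales like those of {\L}aba and Wang \cite{LaW,Laba}.

\section{Definitions and main results}

\subsection{Definitions}
Throughout, $d\geq2$ and $m=d-1$. Let $p_1,\dots,p_n$ be compact subsets of $\mr^d$, each equal to the closure of its interior and with boundary of measure zero. Choose an interior point of each and place it at the origin. A \emph{tile} of type $i$ is a set $t=x_t+O_tp_i$, with $O_t$ orthogonal. The type, the matrix $O_t$ and the \emph{atom} $x_t$ are part of the data of $t$.

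A \emph{substitution rule} $\Ss$ with dilation factor $\lambda>1$ consists of a tiling $\Ss_j$ of each $\lambda p_j$ by such tiles. The entry $(i,j)$ of its matrix $M$ is the number of tiles of type $i$ in $\Ss_j$. We always assume that $M$ is primitive. We call $\Ss$ \emph{parallel} if $O_t$ is the same for all tiles of all the $\Ss_j$. This covers every substitution that inflates by a similarity and then subdivides into translates of the prototiles.

A \emph{supertile} of level $k$ and type $j$ is a set $S=x_S+O_S\lambda^kp_j$, together with its successive subdivisions, according to $\Ss$, into supertiles of lower levels and finally into tiles. A tiling of $\mr^d$ is \emph{admissible} if every finite set of its tiles is part of a supertile. By primitivity, the level of that supertile can be taken as large as we like. The set of admissible tilings is denoted by $\Omega_\Ss$.

The row vector of volumes $v=(|p_i|)_i$ satisfies $vM=\lambda^dv$. Let $u$ be the positive column vector with $Mu=\lambda^du$ and $vu=1$, and put $\nu_i=u_i/\sum_ju_j$. A \emph{weight} is a non-zero row vector $w\in\mr^n$. We write $w(t)$ for its entry at the type of $t$, put $\bar w=wu$, and define
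\[\mu_{\Tt,w}=\sum_{t\in\Tt}w(t)\,\delta_{x_t}-\bar w\,dx .\]
If $w$ is the $i$th basis vector, then $\mu_{\Tt,w}(V)=\Nn(V,\Tt,p_i)-u_i|V|$. Subtracting $\nu_i(1,\dots,1)$ from this weight gives $\Nn(V,\Tt,p_i)-\nu_i\Nn(V,\Tt)$. We count atoms, because counting the tiles contained in $V$ creates a bias of the order of the boundary. With $\log0=-\infty$, set
\[\alpha=\frac{\log r(M)}{\log\lambda},\qquad
\alpha(w)=\limsup_{k\to\infty}\frac{\log\|(w-\bar wv)M^k\|}{k\log\lambda}\leq\alpha .\]

A \emph{test function at scale $\ell$} is a $C^2$ function $F$, supported in a ball of radius $\ell$, with $\|D^kF\|_\infty\leq\ell^{-k}$ for $k=0,1,2$. The \emph{smooth exponent} $\sigma(w)$ is the infimum of the $\beta\geq0$ such that $\int F\,d\mu_{\Tt,w}=O(\ell^\beta)$, uniformly over $\Tt\in\Omega_\Ss$ and test functions at scale $\ell\geq1$.

A \emph{domain} is the closure of a non-empty bounded open set with $C^2$ boundary. For a domain $\Delta$, let
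\[D(\Delta,w,R)=\sup\{|\mu_{\Tt,w}(g\Delta)| : \Tt\in\Omega_\Ss,\ g\text{ a similarity of ratio at most }R\},\]
\[\gamma(\Delta,w)=\limsup_{R\to\infty}\frac{\log D(\Delta,w,R)}{\log R}.\]

To give a meaning to ``almost every domain'' we use prevalence \cite{HSY}, the usual substitute for full Lebesgue measure in a Banach space. Let $\Delta_0$ be a domain with $C^\infty$ boundary $\Sigma$. A \emph{collar} is a bounded open neighborhood $U$ of $\Sigma$ with a smooth diffeomorphism $(\pi,\tau):U\to\Sigma\times(-3,3)$ such that $\Delta_0\cap U=\{\tau\leq0\}$. Each $f\in C^2(\Sigma)$ with $|f|<1$ defines a domain
\[\Delta_f=(\Delta_0\setminus U)\cup\{x\in U:\tau(x)\leq f(\pi x)\},\]
and every domain is of this form for some collar. A Borel set $A\subset C^2(\Sigma)$ is \emph{shy} if some compactly supported probability measure on $C^2(\Sigma)$ vanishes on all translates of $A$. A property holds for \emph{almost every domain} if, for every collar, the $f$ for which $\Delta_f$ fails it lie in a shy set. Shy sets have empty interior and are stable under countable unions. The convex bodies of positive curvature form an open set of domains, so our results apply to almost every such body.

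\subsection{Main results}

\begin{teo}\label{main}
Let $\Ss$ be a primitive substitution rule in $\mr^d$ and $w$ a weight.
\begin{itemize}
\item[(i)] For almost every domain $\Delta$, we have $\gamma(\Delta,w)\leq\max\{\sigma(w),(d-1)/2\}$.
\item[(ii)] For every domain $\Delta$ there is $c>0$ such that $D(\Delta,w,R)\geq cR^{(d-1)/2}$ for all $R\geq1$. If $d\leq3$, then also $\gamma(\Delta,w)\geq\sigma(w)$.
\item[(iii)] If $\Ss$ is parallel, then $\sigma(w)\leq\max\{\alpha(w),\alpha-1,d-2\}$.
\end{itemize}
In particular, for $d=2,3$ and almost every domain $\Delta$,
\[\gamma(\Delta,w)=\max\{\sigma(w),(d-1)/2\}.\]
\end{teo}

\begin{cor}\label{cor}
Let $d\in\{2,3\}$ and let $\Ss$ be parallel, with $r(M)\leq\lambda^{(d-1)/2}$. For almost every domain $\Delta$ and every $\eps>0$, the estimate $(**)$ holds for all $\Tt\in\Omega_\Ss$ and all $V$ similar to $\Delta$ with ratio $R\geq1$. If $n\geq2$, the exponent $(d-1)/2$ cannot be lowered for any domain.
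\end{cor}

\begin{teo}\label{balls}
For every $d\geq2$ and $\eps>0$ there are $K>0$ and a primitive substitution rule $\Ss$ in $\mr^d$, with two prototiles of volume one, with the following properties. No $\Tt\in\Omega_\Ss$ is invariant under a non-zero translation, and for every $\Tt\in\Omega_\Ss$ and every ball $B$ of radius $R\geq1$,
\[\bigl|\Nn(B,\Tt,p_i)-\tfrac12|B|\bigr|\leq KR^{(d-1)/2+\eps},\qquad i=1,2.\]
When $d=2$, the tiles are homeomorphic to a closed disk.
\end{teo}

By Theorem \ref{main}(ii), no substitution has an exponent below $(d-1)/2$ for balls.

\begin{remark}
Theorem \ref{main} allows fractal tiles, infinitely many orientations and infinite local complexity. In the plane, the condition $r(M)\leq\sqrt\lambda$ of Corollary \ref{cor} cannot be replaced by $r(M)\leq\lambda^\beta$ for any $\beta>1/2$; see Subsection \ref{sec:sharp}.
\end{remark}

\begin{remark}
The upper bound of Theorem \ref{main} says nothing about a domain given in advance, such as a disk, and the $C^\infty$ domains are negligible among the $C^2$ ones. In Theorem \ref{balls}, the substitution depends on $\eps$, its tiles are not polyhedra, and its tilings have fault lines. We do not know whether a single self-similar tiling has exponent exactly $(d-1)/2$ for balls.
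\end{remark}

\section{The tools}

We write $A\lesssim B$ for $A\leq CB$. The constant $C$ may depend on the fixed data (substitution, weight, domain, collar, exponents and auxiliary functions), but never on the scales or on the tiling. The Fourier transform is taken with the kernel $e^{-2\pi ix\cdot\xi}$.

\subsection{Hierarchical sums of smooth functions}\label{sec:smooth}

\begin{lem}\label{lem:smooth}
Let $\beta_1\geq d-1$. Suppose that, for every type $i$ and every test function $F$ at scale $\ell\geq1$ supported in a supertile, the tiles of that supertile satisfy
\begin{equation}\label{eq:dipole}
\Bigl|\sum_{t\text{ of type }i}O_t^{-1}\nabla F(x_t)\Bigr|\lesssim\ell^{\beta_1-1}.
\end{equation}
Then $\sigma(w)\leq\max\{\alpha(w),\beta_1-1\}$ for every weight $w$. If $\Ss$ is parallel, then \eqref{eq:dipole} holds for every $\beta_1>\max\{\alpha,d-1\}$.
\end{lem}

\begin{proof}
Let $\lambda^L\leq\ell<\lambda^{L+1}$. We work in a supertile of level at least $L$ that contains the support of $F$, and we denote by $\Tt^k$ its set of supertiles of level $k$. Put $c_k=(w-\bar wv)M^k$. For $S\in\Tt^{k+1}$, the number $c_{k+1}(S)$ is the sum of the $c_k(S')$ over the $S'\in\Tt^k$ in $S$. Hence
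\begin{equation}\label{eq:telescope}
\begin{split}
\int F\,d\mu_{\Tt,w}={}&\bar w\sum_{t\in\Tt^0}\int_t\bigl(F(x_t)-F(x)\bigr)dx+\sum_{S\in\Tt^L}c_L(S)F(x_S)\\
&+\sum_{k=0}^{L-1}\ \sum_{S\in\Tt^{k+1}}\ \sum_{S'\in\Tt^k,\,S'\subset S}c_k(S')\bigl(F(x_{S'})-F(x_S)\bigr).
\end{split}
\end{equation}
Only $O((\ell/\lambda^k)^d)$ supertiles of level $k$ meet the support of $F$.

We prove the last assertion first. If we use only the bounds on $F$ and $DF$, then \eqref{eq:telescope} is
\[\lesssim\ell^{d-1}+\sum_{k=0}^L\|c_k\|(\ell/\lambda^k)^{d-1}\lesssim\ell^{\beta_1}\]
for $\beta_1>\max\{\alpha,d-1\}$. Apply this with $w$ the $i$th basis vector and with $F$ replaced by a component of $\ell\nabla F$, which has integral zero. Since $O_t$ is constant in a supertile of a parallel rule, \eqref{eq:dipole} follows.

Now assume \eqref{eq:dipole}. By Taylor's formula, the $k$th term of the last sum in \eqref{eq:telescope} is
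\[\sum_{i=1}^n\ \sum_{S\in\Tt^{k+1}\text{ of type }i}\nabla F(x_S)\cdot O_Sb_{k,i}+O\bigl(\|c_k\|(\ell/\lambda^k)^{d-2}\bigr),\]
where the vector $b_{k,i}$ depends only on $k$ and $i$, and $|b_{k,i}|\lesssim\lambda^k\|c_k\|$. The set $\lambda^{-k-1}\Tt^{k+1}$ is the set of tiles of a supertile. Applying \eqref{eq:dipole} to it shows that the $k$th term is $O(\|c_k\|(\ell/\lambda^k)^{\beta_1-1})$. In the same way, the first sum in \eqref{eq:telescope} is $O(\ell^{\beta_1-1})$. The second is $O(\|c_L\|)$. The total is $O(\ell^\beta)$ for every $\beta>\max\{\alpha(w),\beta_1-1\}$.
\end{proof}

\subsection{Random boundaries}\label{sec:random}
Fix a collar. For $j\geq1$, let $\Sigma_j$ be a maximal $2^{-j}$-separated subset of $\Sigma$. Let $(\kappa_{j,z})_{z\in\Sigma_j}$ be a non-negative smooth partition of unity on $\Sigma$ such that $\kappa_{j,z}$ is supported in $B(z,2^{1-j})$ and has $k$th derivatives $O(2^{jk})$. Let $\varphi$ be a smooth function on $\mr^d$ that equals $1$ on $B(0,4)$ and vanishes outside $B(0,5)$. Take independent random vectors $\xi_{j,z}\in\mr^{d+1}$ with a common smooth, compactly supported density, and define
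\[\Phi(y)=\sum_{j\geq1}\frac{4^{-j}}{j^2}\sum_{z\in\Sigma_j}\varphi(2^j(y-z))\ \xi_{j,z}\cdot\bigl(1,2^j(y-z)\bigr),\qquad y\in\Sigma .\]
The $j$th term has $C^2$ norm $O(j^{-2})$, so the law of $\Phi$ has compact support in $C^2(\Sigma)$.

In this subsection we fix $f_0\in C^2(\Sigma)$ and put $f=f_0+\Phi$. Constants may depend on $f_0$, and $\|\cdot\|_p$ is the $L^p$ norm of a random variable. We also fix $\beta\geq m/2$ and $\chi\in C_c^\infty(U)$ with $0\leq\chi\leq1$ and $\chi=1$ on $\{|\tau|\leq2\}$. Let $R\geq2$ be a power of two. We consider two conditions on a signed measure $\mu$ on $\mr^d$, each required for all $h\in[1/R,1]$:
\begin{itemize}
\item[(a)] $|\mu|(B)\leq(Rh)^d$ for every ball $B$ of radius $h$;
\item[(b)] $|\int F\,d\mu|\leq(Rh)^\beta$ for every test function $F$ at scale $h$.
\end{itemize}
The next lemma is the main estimate. It gives square-root cancellation in a layer of thickness $h$ around the random boundary.

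\begin{lem}\label{lem:layer}
Let $\eta>0$, $N=\lceil8d/\eta\rceil$ and $p<\infty$. Let $\psi$ be a real Borel function supported in $[-2,2]$, with $|\psi|\leq1$ and $\int t^k\psi(t)\,dt=0$ for $0\leq k<N$. Let $\mu$ satisfy {\rm(a)} and let $h\in[1/R,1]$. If $h>1/R$, assume also {\rm(b)} and $\|\psi\|_{C^2}\leq1$. Then
\[Y=\int\chi(x)\,\psi\Bigl(\frac{f(\pi x)-\tau(x)}h\Bigr)d\mu(x)\quad\text{satisfies}\quad\|Y\|_p\lesssim R^{\beta+d\eta},\]
with a constant independent of $\psi$ and $\mu$.
\end{lem}

\begin{proof}
Put $H=h^{-m/2}(Rh)^\beta$, so that $1\leq H\leq R^\beta$. We begin with two observations.

For a function $\kappa$ on $\Sigma$, let $Y(\kappa)$ be the integral $Y$ with the extra factor $\kappa(\pi x)$. Suppose that $h\leq b\leq1$, and that $\kappa$ is supported in a ball of radius $O(b)$ and has $k$th derivatives $O(b^{-k})$ for $k\leq2$. Since $f$ is bounded in $C^2$, the support of the integrand is covered by $O((b/h)^m)$ balls of radius $h$. Each of them contributes $O((Rh)^\beta)$. This follows from (a) if $h=1/R$, and otherwise from (b) and a partition of unity at scale $h$. Therefore
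\begin{equation}\label{eq:det}
|Y(\kappa)|\lesssim(b/h)^m(Rh)^\beta=(b/\sqrt h)^mH .
\end{equation}

Next, $\psi$ is the $N$th derivative of a bounded function. Let $\xi$ be one of the vectors $\xi_{j,z}$, and let $e\in\mr^{d+1}$ with $|e|\leq5$. Let $A$ be an affine function, and let $Z$ be a function with $|Z|\leq1$ that is constant on the lines parallel to $e$. Integrating by parts $N$ times in the direction $e$ gives
\begin{equation}\label{eq:ibp}
\bigl|\me\,\psi(A(\xi)/h)Z(\xi)\bigr|\lesssim(h/|\partial_eA|)^N .
\end{equation}

Let $\ell=2^{-j}$ be defined by $R^\eta\sqrt h\leq\ell<2R^\eta\sqrt h$. If $\ell>1/200$, the lemma follows from \eqref{eq:det} with $b=1$. Assume that $\ell\leq1/200$, and write
\[Y=\sum_{z\in\Sigma_j}Y_z,\qquad Y_z=Y(\kappa_{j,z}),\qquad V=\sum_{z\in\Sigma_j}Y_z^2 .\]
By \eqref{eq:det}, $|Y_z|\lesssim R^{m\eta}H$.

\smallskip
\emph{Step 1: reduction to $V$.} Split $\Sigma_j$ into $O(1)$ classes, each $8\ell$-separated. Fix a class, and condition on all the random vectors except the $\xi_{j,z}$ with $z$ in that class. For $z$ in the class, $Y_z$ is then a function of $\xi_{j,z}$ alone, so these $Y_z$ are conditionally independent. Apply \eqref{eq:ibp} with $e=(1,0,\dots,0)$ and $Z=1$. Here $|\partial_eA|=\ell^2/j^2\gtrsim R^\eta h$, because $j\lesssim\log R$. Since $\int\chi\,d|\mu|\lesssim R^d$, the absolute values of the conditional means of the $Y_z$ have sum $O(R^{d-\eta N})=O(1)$. The Marcinkiewicz--Zygmund inequality now gives, for every integer $k\geq1$,
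\begin{equation}\label{eq:mz}
\me\,Y^{2k}\lesssim1+\me\,V^k .
\end{equation}

\emph{Step 2: the conditional size of one term.} Fix $z_1,\dots,z_{k-1}\in\Sigma_j$. For $z\in\Sigma_j$ put $s_z=\min\{1,|z-z_1|,\dots,|z-z_{k-1}|\}$. We claim that if $s_z>100\ell$, then
\begin{equation}\label{eq:cond}
\me\bigl[Y_{z_1}^2\cdots Y_{z_{k-1}}^2Y_z^2\bigr]\lesssim\bigl(R^{m\eta}(\ell/s_z)^mH^2+R^{-2d}\bigr)\,\me\bigl[Y_{z_1}^2\cdots Y_{z_{k-1}}^2\bigr].
\end{equation}
Choose $s=2^{-i}$ with $s_z/20<s\leq s_z/10$, and $z^*\in\Sigma_i$ with $|z-z^*|\leq s$. The ball $B(z^*,4s)$ contains $B(z,2\ell)$, and $B(z^*,5s)$ misses every $B(z_l,2\ell)$. Thus $Y_{z_1},\dots,Y_{z_{k-1}}$ do not depend on $\xi=\xi_{i,z^*}$. It is enough to estimate $\me_\xi Y_z^2$, where all the other vectors are frozen.

Let $b=2^{-j'}$ with $R^\eta h/s\leq b<2R^\eta h/s$. Since $5\ell<s\leq1$, we have $h\leq b\leq\ell$. Write $Y_z$ as the sum of the $O((\ell/b)^m)$ non-zero terms $Y(\kappa_{j,z}\kappa_{j',z'})$, $z'\in\Sigma_{j'}$, and expand its square. By \eqref{eq:det}, the pairs $z',z''$ with $|z'-z''|<5b$ contribute
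\[\lesssim(\ell/b)^m(b/\sqrt h)^{2m}H^2=(\ell b/h)^mH^2\lesssim R^{m\eta}(\ell/s_z)^mH^2 .\]
The other pairs give an integral with respect to $\mu\otimes\mu$ over points $x,x'$ whose projections $y,y'$ lie in $B(z^*,4s)$ and satisfy $|y-y'|\geq b$. For such points put
\[\omega=\frac{y-y'}{|y-y'|},\qquad e=\Bigl(-\frac{\omega\cdot(y'-z^*)}s,\ \omega\Bigr).\]
When $\xi$ moves in the direction $e$, the value $f(y')$ is unchanged, while $f(y)$ has derivative $s|y-y'|/i^2\gtrsim R^{\eta/2}h$. By \eqref{eq:ibp}, these pairs contribute $O(R^{2d-\eta N/2})=O(R^{-2d})$ to $\me_\xi Y_z^2$. This proves \eqref{eq:cond}.

\smallskip
\emph{Step 3: the moments of $V$.} There are $O(k)$ points $z$ with $s_z\leq100\ell$, and for these we use $Y_z^2\lesssim R^{2m\eta}H^2$. Since $\Sigma$ has dimension $m$, the sum of $(\ell/s_z)^m$ over the other points is $O(k\log R)$, and $\Sigma_j$ has $O(R^m)$ elements. Summing \eqref{eq:cond} over $z$ and then over $z_1,\dots,z_{k-1}$, we obtain
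\[\me\,V^k\lesssim R^{2m\eta}H^2(\log R)\ \me\,V^{k-1}.\]
By induction $\me\,V^k\lesssim R^{2k(\beta+d\eta)}$, and \eqref{eq:mz} finishes the proof.
\end{proof}

Let $\theta$ be the indicator function of $[0,\infty)$, and let $\chi_0=(1-\chi)1_{\Delta_0}$, which is smooth. If $|f|<1$, then $1_{\Delta_f}=\chi_0+\chi\,\theta(f\circ\pi-\tau)$. For any $f\in C^2(\Sigma)$ define
\[X(\mu,f)=\Bigl|\int\bigl(\chi_0+\chi\,\theta(f\circ\pi-\tau)\bigr)d\mu\Bigr|+\int_{|f\circ\pi-\tau|\leq R^{-d}}\chi\,d|\mu| .\]
This is a Borel function of $f$. The second term will control the effect of moving the atoms slightly.

\begin{prop}\label{prop:random}
If $\mu$ satisfies {\rm(a)} and {\rm(b)}, then $\|X(\mu,f_0+\Phi)\|_p\lesssim R^{\beta+\eps}$ for all $p<\infty$ and $\eps>0$.
\end{prop}

\begin{proof}
Take $\eta=\eps/d$ and $N$ as in Lemma \ref{lem:layer}. Let $\zeta$ be smooth and supported in $[-1,1]$, with integral one and vanishing moments of orders $1,\dots,N$. Put $\Theta=\theta*\zeta$, $\psi_0=\theta-\Theta$ and $\psi_1(t)=\Theta(t)-\Theta(t/2)$. Then
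\[\theta(t)=\Theta(t)+\sum_{h\in\{1/R,\,2/R,\,4/R,\dots,1/2\}}\psi_1(t/h)+\psi_0(Rt).\]
Both $\psi_0$ and $\psi_1$ are bounded, are supported in $[-2,2]$, and have vanishing moments of order less than $N$. Moreover $\psi_1$ is smooth. So Lemma \ref{lem:layer} applies to these $O(\log R)$ terms. The remaining function $\chi_0+\chi\,\Theta(f\circ\pi-\tau)$ is bounded in $C^2$, and its integral is $O(R^\beta)$ by (b).

For the second term of $X$, let $I$ be the indicator function of $[-R^{1-d},R^{1-d}]$. We must estimate $\int\chi\,I(R(f\circ\pi-\tau))\,d|\mu|$. Lemma \ref{lem:layer}, with $h=1/R$ and the measure $|\mu|$, applies to a fixed multiple of $I-I*\zeta$. The function $I*\zeta$ is $O(R^{1-d})$ and is supported in $[-2,2]$, so by (a) it contributes $O(R^{1-d}R^m)=O(1)$. As $\eps$ is arbitrary, the factor $\log R$ can be absorbed.
\end{proof}

\subsection{The Fourier transform of a domain}
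For a domain $\Delta$, define
\[W(\xi)=\int_0^1\int_{O(d)}\bigl|\widehat{1_{rO\Delta}}(\xi)\bigr|^2\,dO\,dr .\]
This function is smooth and all its derivatives are bounded. The following estimate is classical in discrepancy theory.

\begin{lem}\label{lem:W}
$W(\xi)\gtrsim(1+|\xi|)^{-d-1}$.
\end{lem}

\begin{proof}
For $|y|\leq1$, the symmetric difference of $\Delta$ and $\Delta+y$ has volume comparable to $|y|$. The upper bound comes from the regularity of the boundary, and the lower bound from subadditivity in $y$. Averaging over $|y|\leq1/X$ and using Plancherel's theorem, we get
\[\int\min\{1,|\xi|^2/X^2\}\,|\widehat{1_\Delta}(\xi)|^2d\xi\asymp1/X\qquad(X\geq1).\]
Let $X\geq A\geq1$. By the same estimate at $AX$ and at $X/A$, the regions $|\xi|\geq AX$ and $|\xi|\leq X/A$ contribute $O(1/(AX))$. So, for a large fixed $A$, the integral of $|\widehat{1_\Delta}|^2$ over $X/A\leq|\xi|\leq AX$ is $\gtrsim1/X$. In polar coordinates,
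\[W(\xi)=c_d\,|\xi|^{-2d-1}\int_{|\xi'|\leq|\xi|}|\xi'|^{d+1}|\widehat{1_\Delta}(\xi')|^2d\xi' .\]
Taking $X=|\xi|/A$ proves the lemma for large $\xi$. For bounded $\xi$, note that $W$ is continuous and positive.
\end{proof}

\subsection{Sheared substitutions}\label{sec:shear}
Let $q\geq2^{d+1}$ be a power of two, and write $[q]=\{0,\dots,q-1\}$. A \emph{shear} is a family $a=(a_2,\dots,a_d)$ of functions $a_i:[q]^{i-1}\to[0,1/4]$. For $e\in[q]^d$ put
\[b(e)=e+\bigl(0,a_2(e_1),\dots,a_d(e_1,\dots,e_{d-1})\bigr),\]
and define the compact set
\[T_a=\Bigl\{\sum_{k\geq1}q^{-k}b(e^k):e^k\in[q]^d\Bigr\},\qquad\text{so that}\quad qT_a=\bigcup_{e\in[q]^d}(T_a+b(e)).\]

\begin{lem}\label{lem:tile}
The set $T_a$ has volume one, is the closure of its interior, has boundary of measure zero, and tiles $\mr^d$ under $\mz^d$. The sets $T_a+b(e)$ have disjoint interiors. If $d=2$, then $T_a$ is homeomorphic to a closed disk.
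\end{lem}

\begin{proof}
Send $y\in[0,1)^d$, with standard base $q$ digits $e^k$, to $\sum q^{-k}b(e^k)$. This map adds to each $y_i$ a function of $y_1,\dots,y_{i-1}$, so its image is a fundamental domain for $\mz^d$. Any other point $x$ of $T_a$ comes from digits that are eventually equal to $q-1$ in some coordinate. If $i$ is the first such coordinate, then $x_1,\dots,x_{i-1}$ leave only countably many values for $x_i$. These points form a null set. Hence $|T_a|=1$, and the sets $T_a+b(e)$ overlap in null sets. By \cite[Theorem 1.1]{LW}, a compact set of positive measure whose dilate by $q$ is a union of $q^d$ of its translates is the closure of its interior and has null boundary.

For $d=2$, the function $y\mapsto\sum q^{-k}a_2(e_1^k)$ has one-sided limits everywhere and oscillation less than one. Its graph, completed by vertical segments at the jumps, is an arc disjoint from its translate by $(0,1)$. These two arcs and two vertical segments form a Jordan curve, which bounds $T_a$.
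\end{proof}

Let $\tm(k)\in\{\pm1\}$ be the Thue--Morse sequence, that is, $-1$ raised to the sum of the binary digits of $k$. The rule $\Ss_a$ has two prototiles, which are copies of $T_a$ labelled $+1$ and $-1$, with the same atom. It subdivides the dilate by $q$ of the tile labelled $\pm1$ into the tiles $T_a+b(e)$, labelled $\pm\tm(e_d)$. Every entry of its matrix is $q^d/2$, so it is primitive.

Up to an isometry, the atoms of a supertile of level $L$ are the points $x(\bn)$, $\bn\in[q^L]^d$, with labels $\pm\tm(n_d)$, where
\begin{equation}\label{eq:atoms}
x_i(\bn)=n_i+s_i(n_1,\dots,n_{i-1}),\qquad s_i=\sum_{k=0}^{L-1}q^ka_i(e_1^k,\dots,e_{i-1}^k).
\end{equation}
Here $s_1=0$, and $e_l^k$ is the coefficient of $q^k$ in the expansion of $n_l$.

\begin{lem}\label{lem:aper}
For almost every shear $a$, no tiling in $\Omega_{\Ss_a}$ has a non-zero period.
\end{lem}

\begin{proof}
Assume that $1$ and the values of the $a_i$ are rationally independent. Let $y\neq0$ be a period, and let $y_i$ be its first non-zero coordinate. Describe an arbitrarily large part of the tiling by \eqref{eq:atoms}. If $x(\bn')=x(\bn)+y$, then $n_l'=n_l$ for $l<i$ and $n_i'=n_i+y_i$.

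If $i=d$, the Thue--Morse sequence has arbitrarily long factors of period $|y_d|$. This is impossible, since it is cube-free. If $i<d$, then $s_{i+1}(\bn')-s_{i+1}(\bn)\equiv y_{i+1}\pmod 1$. The left side is an integer combination of the values of $a_{i+1}$, and by independence its vector of coefficients is determined by $y$. But this vector has $\ell^1$ norm at least $q^k$, where $k$ is the highest place at which the digits of $n_i$ and $n_i+y_i$ differ. As $k$ takes arbitrarily large values, this is a contradiction.
\end{proof}

\subsection{Sums over digits}
A shear has only finitely many parameters, and they are reused at every level. The next lemma shows that they still produce cancellation at every level. It is essential that $C_p$ depends neither on $q$ nor on $E$.

\begin{lem}\label{lem:digits}
For every even integer $p\geq2$ there is $C_p\geq1$ with the following property. Let $q\geq3$, let $E$ be a finite set, and let $0\leq k<L$. For each word $\mathbf e=(e_0,\dots,e_{L-1})\in E^L$, let $G_{\mathbf e}$ be a real smooth periodic function with $|G_{\mathbf e}|\leq1$, whose Fourier series has no frequency in $(-q^{-k},q^{-k})$. If $a$ is uniformly distributed in $[0,1/4]^E$, then
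\[\Bigl\|\sum_{\mathbf e\in E^L}G_{\mathbf e}\Bigl(\sum_{j<L}q^ja(e_j)\Bigr)\Bigr\|_p\leq C(E)\,C_p^L\,|E|^{(L+k+1)/2}.\]
\end{lem}

\begin{proof}
Take the probability density on $\mr^E$ that is a product of Fej\'er kernels with spectrum $[-1/|E|,1/|E|]$. It is positive on $[0,1/4]^E$, and its Fourier transform vanishes outside the unit ball of $\ell^1(E)$. At the cost of the factor $C(E)$, we may give $a$ this density. The argument of $G_{\mathbf e}$ is $a\cdot N(\mathbf e)$, where $N(\mathbf e)=\sum_jq^j\delta_{e_j}$ and $(\delta_e)$ is the standard basis of $\mr^E$. The coordinates of $N(\mathbf e)$ are non-negative, and their sum $n_L=\sum_{j<L}q^j$ does not depend on $\mathbf e$.

Let $k<j<L$ and fix $e_{j+1},\dots,e_{L-1}$. For $e\in E$, let $F_e$ be the sum of the terms with these letters and with $e_j=e$. We claim that
\begin{equation}\label{eq:super}
\me\,F_{e^1}\cdots F_{e^p}=0\quad\text{if $e^1,\dots,e^p$ are distinct.}
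\end{equation}
Expand the product in Fourier series. Each of its frequencies has the form
\[\xi=\sum_{l=1}^p\eta_l\bigl(N^++q^j\delta_{e^l}+N_l^-\bigr),\]
where $|\eta_l|\geq q^{-k}$, the vector $N^+$ is common to all the terms, $\|N^+\|_1\leq n_L$, and $\|N_l^-\|_1\leq q^j/2$. Suppose that $\|\xi\|_1\leq1$. Summing the coordinates gives $|\sum\eta_l|\,n_L\leq1$, and hence $\|(\sum\eta_l)N^+\|_1\leq1$. Since the $e^l$ are distinct,
\[2\geq\Bigl\|\sum_l\eta_l(q^j\delta_{e^l}+N_l^-)\Bigr\|_1\geq\frac{q^j}2\sum_l|\eta_l|\geq\frac{pq}2\geq3 .\]
This contradiction shows that $\|\xi\|_1>1$, which proves \eqref{eq:super}.

Let $S=\sum_eF_e$ and $B=(\sum_eF_e^2)^{1/2}$. By Newton's identities, the sum of the products in \eqref{eq:super} is $S^p$ plus a universal combination of products of power sums of the $F_e$, each product containing a power sum of order at least two. The power sum of order $l\geq2$ is at most $B^l$ in absolute value. Therefore $\me S^p\leq C_p'\,\me(S^{p-2}B^2+B^p)$, and the inequalities of H\"older and Minkowski give
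\[\|S\|_p\leq C_p\|B\|_p\leq C_p|E|^{1/2}\max_e\|F_e\|_p .\]
Apply this for $j=L-1,\dots,k+1$, and bound the remaining sums by their number of terms, $|E|^{k+1}$.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{main}}
Part (iii) is contained in Lemma \ref{lem:smooth}.

\smallskip
\emph{Part (i).} The idea is that, at a given scale, a self-similar tiling has only polynomially many essentially different positions relative to a domain, whereas Proposition \ref{prop:random} controls moments of every order.

Fix a collar, $\beta>\max\{\sigma(w),m/2\}$ and $\eps>0$. For $R$ a power of two, let $\Mm_R$ be the family of measures $\mu(\cdot)=\mu_{\Tt,w}(g\,\cdot)$, where $\Tt\in\Omega_\Ss$ and $g$ is a similarity of ratio $\varrho\in[R,2R]$. After division by a fixed constant, all of them satisfy (a) and (b).

Let $B_0$ be a ball containing $U\cup\Delta_0$, and let $\lambda^L\leq R<\lambda^{L+1}$. The tiles that meet $gB_0$ belong to $O(1)$ supertiles $S$ of level $L$ that meet $gB_0$. Thus $\mu$ is determined on $B_0$ by the types of these supertiles and by the following parameters: the ratio $\varrho/R$, the points $g^{-1}x_S$, and the orthogonal parts of the maps $g^{-1}O_S$. These parameters range in a bounded set of bounded dimension. The points $g^{-1}x_t$, for $t$ in these supertiles, are Lipschitz functions of them, uniformly in $R$.

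Hence there is a subfamily $\Mm_R'\subset\Mm_R$ with $R^{O(1)}$ elements such that each $\mu\in\Mm_R$ has the same types as some $\mu'\in\Mm_R'$, and parameters within $R^{-d-1}$ of those of $\mu'$. Corresponding atoms are at distance $O(R^{-d-1})$, and the densities $\bar w\varrho^d$ differ by $O(1)$. Let $|f|<1$. If $R$ is large in terms of $f$, and exactly one of two corresponding atoms lies in $\Delta_f$, then both satisfy $|f\circ\pi-\tau|\leq R^{-d}$. Therefore
\begin{equation}\label{eq:net}
|\mu(\Delta_f)|\leq X(\mu',f)+O(1).
\end{equation}

Let $A$ be the Borel set of those $f\in C^2(\Sigma)$ such that, for infinitely many $R$, we have $X(\mu',f)>R^{\beta+2\eps}$ for some $\mu'\in\Mm_R'$. Fix $f_0$. By Proposition \ref{prop:random}, the probability that this inequality holds for $f=f_0+\Phi$ at a given $R$ is $\lesssim R^{O(1)-p\eps}$. Taking $p$ large and applying the Borel--Cantelli lemma, we find that $f_0+\Phi\notin A$ almost surely. As $f_0$ is arbitrary, $A$ is shy. By \eqref{eq:net}, $\gamma(\Delta_f,w)\leq\beta+2\eps$ for $f\notin A$. Letting $\beta$ and $\eps$ decrease along sequences proves (i).

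\smallskip
\emph{Part (ii).} Fix $\Tt$, and let $\mu_X$ be the restriction of $\mu=\mu_{\Tt,w}$ to $B(0,X)$. Choose a type $i$ with $w_i\neq0$. Let $\rho$ be smooth, with $0\leq\rho\leq1$ and $\rho=1$ near $0$. If the support of $\rho$ is small enough, then $|\mu*\rho|\geq|w_i|/2$ on a ball of fixed radius around each atom of type $i$. By primitivity, $\|\mu_X*\rho\|_2^2\gtrsim X^d$ for large $X$. Lemma \ref{lem:W} gives $R^{2d}W(R\xi)\gtrsim R^{d-1}|\hat\rho(\xi)|^2$ for $R\geq1$. By Plancherel's theorem,
\[\int_0^1\int_{O(d)}\int_{\mr^d}|\mu_X(y+RrO\Delta)|^2\,dy\,dO\,dr=\int|\hat\mu_X(\xi)|^2R^{2d}W(R\xi)\,d\xi\gtrsim R^{d-1}X^d .\]
As $X\to\infty$ with $R$ fixed, the left side is at most $|B(0,X)|\,(D(\Delta,w,R)^2+o(1))$. This proves the first assertion.

Now let $d\leq3$ and $\beta>\gamma(\Delta,w)$, so that $\beta>m/2\geq d-2$. If $\psi$ is a Schwartz function, then so is the function $G$ with $\hat G=\hat\psi/W$, by Lemma \ref{lem:W}. We have
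\[\psi=\int_0^1\int_{O(d)}(G*1_{-rO\Delta})*1_{rO\Delta}\,dO\,dr .\]
Thus $\psi$ is a superposition, of finite total mass, of indicator functions of similar copies of $\Delta$ with ratio at most one. Writing $\psi_s=s^{-d}\psi(\cdot/s)$, we deduce that
\begin{equation}\label{eq:schwartz}
\Bigl|\int\psi_s(x-y)\,d\mu(x)\Bigr|\lesssim s^{\beta-d}\qquad(s\geq1,\ y\in\mr^d),
\end{equation}
uniformly in $\Tt$.

Let $\zeta$ be a Schwartz function with $\hat\zeta=1$ near $0$. Then $\zeta_{1/2}-\zeta=\nabla^2\psi$ for a Schwartz function $\psi$, where $\nabla^2$ is the Laplacian. A test function at scale $\ell\geq1$ can be written as
\[F=F*\zeta_\ell+\sum_{s\in\{\ell,\,\ell/2,\dots,2s_0\}}s^2(\nabla^2F)*\psi_s+(F-F*\zeta_{s_0}),\qquad1\leq s_0<2 .\]
Integrate with respect to $\mu$. By \eqref{eq:schwartz}, the first term gives $O(\ell^\beta)$ and the term indexed by $s$ gives $O(\ell^{d-2}s^{\beta-d+2})$. The last term gives $O(\ell^{d-2})$ by Taylor's formula, because the first moments of $\zeta$ vanish and $\int|D^2F(x-y)|\,d|\mu|(x)\lesssim\ell^{d-2}$ for all $y$. The total is $O(\ell^\beta)$, so $\sigma(w)\leq\beta$. This completes the proof of Theorem \ref{main}. Corollary \ref{cor} follows, since $d-2\leq(d-1)/2$ for $d\leq3$.

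\subsection{Proof of Theorem \ref{balls}}
We show that $\Ss_a$ has the required properties for all sufficiently large powers of two $q$ and almost every shear $a$. By Lemmas \ref{lem:tile} and \ref{lem:aper}, only the counting estimate remains. Implied constants may depend on $q$, but not on $a$.

\smallskip
\emph{Reduction to sums over one level.} Let $B$ be a ball of radius $R\geq1$, and define $Q=q^L$ by $Q/q<2R\leq Q$. The tiles that meet $B$ lie in a supertile of some level $L'\geq L$. By Lemma \ref{lem:tile}, the translates of this supertile under $q^{L'}\mz^d$ tile $\mr^d$. So we may assume that the atoms are the points $x(\bn)$, $\bn\in\mz^d$, given by \eqref{eq:atoms} at level $L'$, with the functions $s_i$ and the labels extended periodically.

Let $\rho$ be a fixed smooth probability density supported in the unit ball, and put $F=1_B*\rho_\delta$, where $\delta=Q^{-d}$. The indicator function of a ball lies between the functions $F$ of the concentric balls of radii $R\pm\delta$, whose volumes differ by $O(1)$. It is therefore enough to bound
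\begin{equation}\label{eq:two}
\sum_{\bn}F(x(\bn))-\int F\qquad\text{and}\qquad\sum_{\bn}\mathrm{label}(\bn)\,F(x(\bn))
\end{equation}
by a constant times $Q^{m/2+\eps}$, for all balls $B$ of radius at most $Q$.

Let $F_i$ be the function on $\mr^i$ obtained by integrating $F$ in its last $d-i$ variables. For $\bn\in\mz^{i-1}$ put $x'(\bn)=(x_1(\bn),\dots,x_{i-1}(\bn))$ and
\begin{equation}\label{eq:G1}
G_\bn(s)=\sum_{k\in\mz}F_i(x'(\bn),k+s)-\int F_i(x'(\bn),y)\,dy .
\end{equation}
Replacing sums by integrals one coordinate at a time, we see that the first quantity in \eqref{eq:two} equals $\sum_{i=1}^d\sum_{\bn\in\mz^{i-1}}G_\bn(s_i(\bn))$. The second has the same form as the term $i=d$, with
\begin{equation}\label{eq:G2}
G_\bn(s)=\sum_{k\in\mz}\omega(k)F(x'(\bn),k+s),
\end{equation}
where $\omega$ is the sequence of labels.

Split $\mz^{i-1}$ into the cubes $Qz+[Q]^{i-1}$. On each cube, $x'$ and $s_i$ differ by constants from the functions \eqref{eq:atoms} of level $L$. Only $O(1)$ cubes contribute: there are $O(1)$ choices for $z_1$, then $O(1)$ choices for $z_2$, and so on. On one cube, \eqref{eq:G2} involves at most four consecutive blocks $\pm(\tm(0),\dots,\tm(Q-1))$ of $\omega$. So we may replace $\omega$ by one of the $16$ sequences of period $4Q$ made of such blocks. We are left with estimating
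\[Z(B)=\sum_{\bn\in[Q]^{i-1}}G_\bn(s_i(\bn))\]
for all balls $B$ of radius at most $Q$. Here $x'$ and $s_i$ are now those of level $L$, and $G_\bn$ is given by \eqref{eq:G1} or by \eqref{eq:G2}. These sums no longer depend on $L'$ or on the tiling.

\smallskip
\emph{The size of the terms.} Put $\kappa=(d-i)/2$. The function $G_\bn$ is smooth and periodic, and it does not depend on $a_i$. We claim that $G_\bn=O(Q^\kappa)$, and that $G_\bn$ is the $d$th derivative of a function that is $O(Q^\kappa)$. Since $F$ is an average of translates of $1_B$, it suffices to check this for $1_B$.

Consider \eqref{eq:G1}. On a line, $F_i$ is then a translate of $c(b^2-y^2)_+^\kappa$, with $b\leq Q$. If $\kappa=0$, this is the indicator function of an interval, and $|G_\bn|\leq1$. If $\kappa>0$, its Fourier transform at an integer $h\neq0$ is a constant times
\[(b/|h|)^{\kappa+1/2}J_{\kappa+1/2}(2\pi b|h|)=O(Q^\kappa|h|^{-\kappa-1}),\]
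where $J$ is the Bessel function. Poisson's formula gives $G_\bn=O(Q^\kappa)$. As $G_\bn$ has period one and mean zero, it has primitives of every order with the same bound.

Consider \eqref{eq:G2}. The sequence $\omega$ is made of blocks $\pm(\tm(k))_{k<2^{d+1}}$. By Prouhet's identity, the measure $\sum_{k<2^{d+1}}\tm(k)\delta_k$ annihilates the polynomials of degree at most $d$. So it has bounded primitives of orders $1,\dots,d+1$ that are supported in the block. Hence $\sum_k\omega(k)\delta_k$ has bounded primitives of these orders. Now $G_\bn(s)$ is a difference $P(y_2-s)-P(y_1-s)$, where $P$ is the first primitive, and the claim follows.

\smallskip
\emph{The moments of $Z(B)$.} If $i=1$, there is a single term and $Z(B)=O(Q^{m/2})$. Let $i\geq2$. Take a real Schwartz function $\zeta$ on $\mr$ with $\hat\zeta=1$ on $[-1,1]$, and put $\zeta^k(t)=q^{-k}\zeta(q^{-k}t)$. Then
\[G_\bn=(G_\bn-G_\bn*\zeta^0)+\sum_{k=1}^{L-1}G_\bn*(\zeta^{k-1}-\zeta^k)+G_\bn*\zeta^{L-1}.\]
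Give the first piece the index $k=0$. The piece of index $k$ has no frequency in $(-q^{-k},q^{-k})$, and by the claim it is $O(q^{-kd}Q^\kappa)$. The last term is $O(Q^{\kappa-d})$, so it contributes $O(1)$ to $Z(B)$. Freeze the $a_l$ with $l\neq i$, and apply Lemma \ref{lem:digits} to $a_i$, with $E=[q]^{i-1}$. For $p$ even we obtain
\[\|Z(B)\|_p\lesssim C_p^L\,Q^{\kappa+(i-1)/2}\sum_{k\geq0}q^{k(i-1)/2-kd}\lesssim C_p^L\,Q^{m/2}.\]

\emph{Conclusion.} As a function of the center and radius of $B$, the sum $Z(B)$ is Lipschitz with constant $O(Q^{2d})$. It vanishes unless the first $i-1$ coordinates of the center are $O(Q)$. It has period $4Q$ in the $i$th coordinate and does not depend on the others. So, up to an error $O(1)$, its supremum is attained on a family of $O(Q^{A})$ balls that does not depend on $a$, where $A=(2d+1)(d+1)$.

Choose $p$ even with $p\eps/2\geq A+1$, and then $q$ with $C_p\leq q^{\eps/2}$. The probability that $|Z(B)|>Q^{m/2+\eps}$ for some ball of the family is $O(Q^{A-p\eps/2})=O(q^{-L})$. By the Borel--Cantelli lemma, for almost every $a$ there is $K(a)$ such that $|Z(B)|\leq K(a)Q^{m/2+\eps}$ for all $L$, $i$, $\omega$ and $B$. This proves Theorem \ref{balls}.

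\section{Examples}\label{examples}
All the examples are in the plane, where Theorem \ref{main} gives $\gamma(\Delta,w)=\max\{\sigma(w),1/2\}$ for almost every domain. The rules and eigenvalues used in the first three subsections can be found in \cite[Section 5]{ACG}, where the exponent obtained is $1$.

\subsection{Penrose tilings}
With $40$ triangular prototiles up to translation, the Penrose substitution is parallel. Here $\lambda$ is the golden mean and $r(M)=\lambda$, so $\alpha=1$. Let $w$ depend only on whether a triangle is fat or thin. Then $(w-\bar wv)M^k$ is governed by a $2\times2$ matrix with eigenvalues $\lambda^{\pm2}$, and $\alpha(w)\leq-2$. By Theorem \ref{main}(iii), $\sigma(w)=0$. For almost every domain, the error in the number of fat triangles, of thin triangles, or of all triangles has exponent exactly $1/2$.

\subsection{The table and Rauzy tilings}
The table substitution is parallel, and its matrix has eigenvalues $4$ and $0$. The Rauzy substitution inflates by a similarity and subdivides into translates, so it is parallel too, and it has $r(M)<1$. In both cases the exponent is $1/2$ for every weight and almost every domain.

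\subsection{The pinwheel tilings}
The pinwheel substitution \cite{Radin} has two prototiles up to direct isometries. Here $\lambda=\sqrt5$, and $M$ has eigenvalues $5$ and $-1$, so $\alpha=0$. The rule is not parallel, but we can check \eqref{eq:dipole} directly.

Fix a type $i$. For a supertile $S$, let $c(S)$ be the sum of the matrices $O_t^{-1}$ over its tiles of type $i$. Two of the five pieces of an inflated triangle have the same type and differ by a half-turn, so their contributions to $c(S)$ cancel. The other three have a common type. Two of them are parallel, and the third is turned by a right angle. Thus each level multiplies the norm of $c(S)$ by at most $|2+\sqrt{-1}|=\lambda$, and $\|c(S)\|\lesssim\lambda^k$ at level $k$.

Telescoping as in \eqref{eq:telescope}, with these matrices and with $\nabla F$ in place of $F$, bounds the left side of \eqref{eq:dipole} by $O(1)$ for each level. So \eqref{eq:dipole} holds for every $\beta_1>1$, and Lemma \ref{lem:smooth} gives $\sigma(w)=0$. The exponent is again $1/2$ for every weight and almost every domain.

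\subsection{Exponents between $1/2$ and $1$}\label{sec:sharp}
Let the prototiles be colored unit squares and let $\lambda\geq3$ be an integer. Suppose that the outer ring of squares of $\Ss_j$ is colored in the same way for all $j$. We claim that $\sigma(w)\geq\alpha(w)$.

Take a fixed multiple $F$ of a test function at scale $\lambda^L$ that is supported in a square of side $\lambda^L$ and equals $1$ on the concentric square of side $(\lambda-2)\lambda^{L-1}$. Fill the large square with a supertile of type $j$, and then with one of type $j'$. The two values of $\int F\,d\mu_{\Tt,w}$ differ by exactly $c_{L,j}-c_{L,j'}$, where $c_L=(w-\bar wv)M^L$. Since $c_Lu=0$ and $u$ is positive, one of these differences is at least $\|c_L\|_\infty$. This proves the claim.

With two colors, it follows that $\gamma(\Delta,w)=\max\{\alpha,1/2\}$ for every non-constant weight and almost every domain. For example, $\lambda=9$ and
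\[M=\begin{pmatrix}37&33\\44&48\end{pmatrix}\]
can be realized with a common outer ring, which has $32$ squares. The eigenvalues are $81$ and $4$, so the exponent is exactly $\log2/\log3$. Letting $\lambda$ and $M$ vary gives a dense set of exponents in $[1/2,1]$. Thus the eigenvalues between $\sqrt\lambda$ and $\lambda$, which are invisible in $(*)$, can govern the true speed of convergence.

\end{document}
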